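\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}
\def\eps{\varepsilon}
\newcommand\hdim{\dim_{\mathcal H}}
\newcommand\Ex{\mathrm{Exact}}

\begin{document}
\title[Exact approximation with restrictions]{Exact approximation by linear forms with restricted coefficients and moving targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge2$, let $(a_k)$ be a regularly growing sequence in $\Z^d$ whose directions are distinct and not concentrated, and let $(\gamma_k)$ be arbitrary real numbers. We study the points $x\in\R^d$ for which $\|a_k\cdot x-\gamma_k\|<\psi(k)$ has infinitely many solutions, while the same inequality with $(1-\eps)\psi$ has finitely many for every $\eps>0$. We determine the Hausdorff dimension of this set for every non-increasing $\psi(k)=o(1/k)$. It always equals the dimension of the set of $\psi$-approximable points. Neither the convergence of $\sum\psi(k)$ nor a separation property is assumed. The theorem applies to polynomials, diagonal forms and linear forms in primes, including the range beyond the logarithmic threshold of the Peres--Schlag method.
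\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Write $\|\cdot\|$ for the distance to the nearest integer, and let $\psi$ be positive and non-increasing. A real number $x$ is exactly $\psi$-approximable if $\|qx\|<\psi(q)$ for infinitely many $q$, but for each $\eps>0$ only finitely many $q$ satisfy $\|qx\|<(1-\eps)\psi(q)$. Jarn\'{\i}k \cite{J31} showed that such numbers exist when $\psi(q)=o(1/q)$. By work of Bugeaud \cite{B03} and of Bugeaud and Moreira \cite{BM11}, they then have the same Hausdorff dimension as the $\psi$-approximable numbers. Bandi and de Saxc\'e \cite{BS} proved the analogue for vectors, and He, Li and Wang \cite{HLW} treat matrices.

Continued fractions and the geometry of numbers are no longer available when the denominators are restricted, or when the target moves with $q$. The frameworks of Bandi, Ghosh and Nandi \cite{BGN} and of Tan, Tian, Wang and Wu \cite{TTWW} replace them by a separation hypothesis. The authors of \cite{TTWW} conjecture that, for separated and ubiquitous systems, the exact set has the same Hausdorff dimension and measure as the well approximable set. Their theorem, which covers some restricted problems, assumes that the Khintchine series converges.

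In the divergence case the well approximable set has full measure, and it is a problem to find even one point outside it. The general tool here is the method of Peres and Schlag \cite{PS}, which loses a logarithm. Moshchevitin \cite{M07} used it to answer a question of Schmidt, by finding $\alpha$ with $\liminf n\log n\,\|\alpha n^2\|>0$. The method allows arbitrary moving targets, and in \cite[\S1.5]{M12} he raises the question of whether its logarithmic losses are then necessary.

We show that with two or more free variables there is no such loss, and that the theorem of Jarn\'{\i}k, Bugeaud and Moreira holds under Jarn\'{\i}k's original hypothesis.

\subsection{A general framework for exactness}
Let $d\ge2$, $a_k\in\Z^d$ and $\gamma_k\in\R$ for $k\ge1$. We use $|\cdot|$ for the supremum norm. Put
\begin{gather*}
W(\psi)=\{x\in\R^d:\|a_k\cdot x-\gamma_k\|<\psi(k)\text{ for infinitely many }k\},\\
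\Ex(\psi)=W(\psi)\setminus\bigcup_{0<\eps<1}W((1-\eps)\psi).
\end{gather*}
We assume that $(a_k)$ is \emph{admissible} (Definition \ref{adm}). This means that the vectors are pairwise non-parallel, that they grow regularly, and that their directions do not concentrate. Nothing is assumed about $(\gamma_k)$.

\begin{thm}\label{main}
Let $(a_k)$ be admissible, and let $\psi:\N\to\R^+$ be non-increasing with $k\psi(k)\to0$. Put
\[
\sigma=\limsup_{k\to\infty}\frac{\log(k|a_k|)}{\log(|a_k|/\psi(k))}\in[0,1].
\]
Then, for all targets $(\gamma_k)$ and every non-empty open set $\Omega\subset\R^d$,
\[
\hdim(\Ex(\psi)\cap\Omega)=\hdim W(\psi)=d-1+\sigma .
\]
In particular, if $\sum\psi(k)=\infty$, then $\Ex(\psi)$ has full dimension.
\end{thm}

For example, whatever the targets, the pairs $(\alpha,\beta)$ with
\[
\liminf_{n\to\infty}\ n(\log\log\log n)\,\|\alpha n^2+\beta n-\gamma_n\|=1
\]
form a set of dimension $2$. The proof needs $d\ge2$, so it says nothing about the single monomial $\alpha n^2$. Nor do we compute the Hausdorff measure in the critical dimension.

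The main difficulty is that the hyperplanes $a_k\cdot x-\gamma_k\in\Z$ may form clusters. Pairwise independence makes clusters rare in Lebesgue measure, but a Cantor construction in the divergence case needs them to be rare inside every small box. We prove a local statement of this kind by a geometric argument (Proposition \ref{descent}).

Section 2 contains the definitions and this local estimate. Theorem \ref{main} is proved in Section 3 for $\sigma=1$, which is the main case, and in Section 4 for $\sigma<1$. Section 5 gives applications.

\section{Preliminaries}
Lebesgue measure is denoted by $\mu$. A \emph{dyadic number} is an integer power of $2$, and dyadic intervals are half-open subintervals of $[0,1)$. The \emph{density} of $E$ in $\Delta$ is $\mu(E\cap\Delta)/\mu(\Delta)$. Implied constants may depend on the sequence $(a_k)$.

\subsection{Hausdorff dimension and two elementary facts}
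We use the mass distribution principle \cite{F}: a set which carries a probability measure $\nu$ with $\nu(B(x,r))\le r^s$ for all $x$ and all small $r$ has dimension at least $s$.

If $a,a'\in\Z^d$ are not parallel, then $x\mapsto(a\cdot x,a'\cdot x)$ is a surjective homomorphism of tori. Hence $a\cdot x$ and $a'\cdot x$ are independent and uniform modulo one when $x$ is uniform in $[0,1]^d$. We call this \emph{pairwise independence}.

If an affine function $\ell$ has oscillation $V>0$ on a convex body $\Sigma\subset\R^d$, then
\begin{equation}\label{convex}
\mu\{x\in\Sigma:|\ell(x)|\le r\}\le 2d\,rV^{-1}\mu(\Sigma).
\end{equation}
Indeed, $\Sigma$ contains the two cones which join its largest section $\{\ell=\mathrm{const}\}$ to points where $\ell$ is extremal.

\subsection{General setup}
\begin{de}\label{adm}
A sequence $(a_k)$ of non-zero, pairwise non-parallel vectors of $\Z^d$ is \emph{admissible} if there are $\eta\in(0,1)$ and non-decreasing functions $h_1,\dots,h_d:\N\to[1,\infty)$, with $h_i(1)=1$ and $h_i(2k)\ll h_i(k)$, for which the following hold. Here $h=\max_ih_i$ and $a^{(K)}_k=(a_{k,i}/h_i(K))_{i\le d}$.
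\begin{enumerate}
\item (Growth) $|a_k^{(k)}|\asymp1$ and $|a_k|\asymp h(k)$.
\item (Non-concentration) For every $K$, every $\theta\in[1/K,1]$ and every line through $0$, the number of $k\le K$ such that $a_k^{(K)}$ makes an angle at most $\theta$ with the line is $\ll K\theta^\eta$.
\end{enumerate}
\end{de}

Note that $k^{1/d}\ll h(k)\ll k^{O(1)}$.

For an integer $t\ge0$, the \emph{$t$-coordinates} of $x$ are the numbers
\[
y_i=2^{t+\lfloor\log_2h_i(2^t)\rfloor}x_i .
\]
A \emph{$t$-box}, or box of level $t$, is a closed unit cube of the integer grid in these coordinates. The boxes are nested, and from one level to the next each side is divided by a power of two between $2$ and a constant $2^{C_1}$. So a change of $n$ levels distorts lengths and angles by a factor $2^{O(n)}$.

Let $\mathcal B_t=\{k:2^{t-1}<k\le2^t\}$. For $k\le2^t$ define $b_k=b_k(t)$ by $2^ta_k\cdot x=b_k\cdot y$. Then $|b_k|\ll1$, we have $|b_k|\asymp1$ for $k\in\mathcal B_t$, and the $b_k$ satisfy condition (2) with $K=2^t$. The number
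\[
\rho_t(x,k)=2^t\|a_k\cdot x-\gamma_k\|/|b_k|
\]
is the $\ell^1$-distance, in $t$-coordinates, from $x$ to the hyperplanes $a_k\cdot x-\gamma_k\in\Z$.

\subsection{Counting hyperplanes near a point}
This subsection uses no arithmetic. Fix $\alpha\in(0,1/4]$, vectors $e,w\in\R^d$ of norm at most $1$, and a locally finite family $\mathcal L$ of affine functions $\ell$ with
\[
\partial_e\ell=1,\qquad v(\ell):=\partial_w\ell\in[0,1).
\]
We call $v(\ell)$ the \emph{slope} of $\ell$. For an interval $I$ put
\[
N(x,T,I)=\#\{\ell\in\mathcal L:v(\ell)\in I,\ |\ell(x)|\le T\},\qquad D(x,T,I)=\frac{N(x,T,I)}{2T}.
\]
We omit $I$ when $I=[0,1)$. Let $P(x,T,\theta)$ count the ordered pairs $\ell\ne\ell'$ with $|\ell(x)|,|\ell'(x)|\le T$ and $|v(\ell)-v(\ell')|\le\theta$. Put $P^*(x,T,\theta)=P(x,T,\theta)-P(x,T,\theta/2)$.

A \emph{square of side $L$} is a set $\{x+ye+zw:0\le y,z\le L\}$, with the measure $dy\,dz$. On its plane, $\ell=y+v(\ell)z+\mathrm{const}$. If a set has density at most $p$ in all squares of side $L$, then it has density $\ll p$ in all larger squares. By Fubini's theorem it also has density $\ll p$ in every rectangular box of $\R^d$ whose sides are at least $L$.

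The first lemma says that $D$ rarely changes between nearby scales, unless many nearly parallel hyperplanes are present. Its Fourier argument is that of the velocity averaging lemma \cite{GLPS}.

\begin{lem}\label{average}
Let $\eps\le1/4$ and $\theta\le\eps^2$ be dyadic, and let $T\ge1$, $T'=T/\eps$, $L=T/\theta$. Let $E$ be the set of $x$ such that $N(x,8L)\le CL$, such that $N(x,2T',J)\le\eps^6T$ for all dyadic $J$ of length $\theta$, and such that
\begin{equation}\label{step}
|D(x,T,I)-D(x,T',I)|\le6\eps\,(1+D(x,T',I))
\end{equation}
fails for some dyadic $I$ with $|I|\ge\eps$. Then $E$ has density $\ll_C\eps$ in every square of side $L$.
\end{lem}

\begin{proof}
Work in the plane of a square $[0,L]^2$ which meets $E$. Fix $I$ and a sign $\pm$, and put $M=T'\mp2T$. For each dyadic $J\subset I$ of length $\theta$, with left endpoint $v_J$, define
\begin{gather*}
U_J=\min\{N(\cdot,(1\pm\eps)T,J),\eps^6T\}\,\mathbf 1_{[-2L,3L]^2},\\
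F_J(y,z)=\frac1{2\eps L}\int_{-\eps L}^{\eps L}U_J(y-v_Ju,z+u)\,du,\\
F^\pm=\sum_JF_J,\qquad \bar F^\pm(y,z)=\frac1{2M}\int_{-M}^MF^\pm(y+u,z)\,du .
\end{gather*}
Only $O(L)$ functions $\ell$ contribute, each on an area $O(TL)$. Thus $\sum_J\|U_J\|_2^2\ll\eps^6T^2L^2$.

With $\operatorname{sinc}u=u^{-1}\sin u$, the Fourier transform of $F^\pm-\bar F^\pm$ is
\[
(1-\operatorname{sinc}M\xi)\sum_J\operatorname{sinc}\big(\eps L(\zeta-v_J\xi)\big)\widehat U_J(\xi,\zeta).
\]
The numbers $\eps L(\zeta-v_J\xi)$ are spaced by $\eps T|\xi|$. Therefore
\[
|1-\operatorname{sinc}M\xi|^2\sum_J\operatorname{sinc}^2\big(\eps L(\zeta-v_J\xi)\big)
\ll\min(1,M|\xi|)\Big(1+\frac1{\eps T|\xi|}\Big)\ll\eps^{-2}.
\]
By Cauchy--Schwarz and Plancherel, $\|F^\pm-\bar F^\pm\|_2^2\ll\eps^4T^2L^2$. Hence $|F^\pm-\bar F^\pm|\le\eps T$ outside an area $O(\eps^2L^2)$. For all $I$ and both signs together, the exceptional area is $O(\eps L^2)$.

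Now let $x\in E$ lie in the square. Since $N(x,2T',J)\le\eps^6T$, the truncations in $U_J$ have no effect on $F^\pm(x)$ or $\bar F^\pm(x)$. The shifts in the definition of $F_J$ change a function with slope in $J$ by at most $\eps T$. It follows that $F^-(x)\le N(x,T,I)\le F^+(x)$, and that
\[
\bar F^+(x)\le\frac{(1+\eps)T}{T'-2T}N(x,T',I),\qquad
\bar F^-(x)\ge\frac{(1-\eps)T}{T'+2T}N(x,T',I).
\]
If $x$ were not exceptional, these inequalities would give \eqref{step} for every $I$. So $x$ is exceptional.
\end{proof}

The second lemma controls nearly parallel pairs by counts at a larger scale. It counts intersections by angle, as in C\'ordoba's argument \cite{C}.

\begin{lem}\label{pairs}
Let $\theta\le1$ be dyadic and let $R\ge T>0$. Let $E$ be the set of $x$ such that $N(x,4R/\theta)\le CR/\theta$, such that $N(x,4R,J)\le CR\theta^\alpha$ for all dyadic $J$ of length $\theta$, and such that $P^*(x,T,\theta)>T^2\theta^{\alpha/2}$. Then $E$ has density $\ll_C\theta^{\alpha/2}$ in every square $Q$ of side $R/\theta$.
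\end{lem}

\begin{proof}
There are $O(R/\theta)$ functions $\ell$ with $|\ell(x_\ell)|\le T$ at some point $x_\ell\in E\cap Q$. Fix one. Suppose that $(\ell,\ell')$ is counted by $P^*$ at a point of $Q$. The oscillation of $\ell-\ell'$ on $Q$ is at most $R$, so $|\ell'(x_\ell)|\le4R$. Thus there are $O(R\theta^\alpha)$ choices of $\ell'$. For each of them the region $\{|\ell|,|\ell'|\le T\}$ has area at most $8T^2/\theta$. Hence $\int_{E\cap Q}P^*\ll T^2\theta^\alpha(R/\theta)^2$, and Markov's inequality finishes the proof.
\end{proof}

We now iterate the two lemmas downwards from a large dyadic scale $Y$. Put $\theta_1=Y^{-\alpha/2}$. Let $G$ be a Borel set of points $x$ such that, for dyadic $T$ and $I$,
\begin{align}
D(x,T,I)&\le C_0|I|^\alpha&&(Y\le T\le Y^{1+\alpha},\ |I|\ge Y^{-\alpha}),\label{G1}\\
P(x,T,\theta_1)&\le T^2\theta_1^{\alpha/2}&&(1\le T\le Y^{1+\alpha}).\label{G2}
\end{align}

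\begin{pro}\label{descent}
There are $\kappa,\delta_0>0$ and Borel sets $E_u$, $u\in\N$, such that $E_u$ has density $\ll2^{-\delta_0u}$ in every square of side $\min(2^u,Y^{1+\alpha})$, and the following holds. If $n$ is large, $x\in G\setminus\bigcup_{u\ge n}E_u$, and $T\in[2^n,Y^{\alpha^2/20}]$ is dyadic, then
\begin{enumerate}
\item $|D(x,T)-D(x,R)|\ll T^{-\kappa}$ for some dyadic $R\in[Y,Y^{1+\alpha}]$;
\item $P(x,T,T^{-10/\alpha})=0$.
\end{enumerate}
All constants depend only on $\alpha$ and $C_0$.
\end{pro}

\begin{proof}
Put $H=\lceil30/\alpha\rceil$, and choose $\kappa\le\alpha/(8H)$ with $1/\kappa\in\N$. For a large dyadic $T<Y$ put
\[
\eps=\eps(T)=2^{-\lceil\kappa\log_2T\rceil},\qquad T'=T/\eps,\qquad\theta_0=\eps^H\ge\theta_1 .
\]
We say that $x$ \emph{passes at $T$} if
\begin{itemize}
\item[(i)] $P^*(x,2T',\theta)\le(2T')^2\theta^{\alpha/2}$ for all dyadic $\theta\in[\theta_1,\theta_0]$;
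\item[(ii)] \eqref{step} holds for all dyadic $I$ with $|I|\ge\eps$.
\end{itemize}
Conditions (i) and \eqref{G2} together give
\begin{equation}\label{Psum}
P(x,2T',\theta)\ll T'^2\theta^{\alpha/2}\qquad(\theta_1\le\theta\le\theta_0).
\end{equation}

Let $G_T$ consist of the points of $G$ which pass at every dyadic scale in $[T,Y)$. Let $x\in G_T$, let $R\in[T,Y^{1+\alpha}]$ be dyadic, and let $I$ be dyadic with $|I|\ge R^{-\kappa}$. Follow the chain $R,R',R'',\dots$ to its first term $\tilde R\ge Y$. The values of $\eps$ along the chain have sum $O(R^{-\kappa})$. So \eqref{step} and \eqref{G1} give
\begin{equation}\label{tele}
|D(x,R,I)-D(x,\tilde R,I)|\ll R^{-\kappa},\qquad D(x,R,I)\ll|I|^\alpha .
\end{equation}
For $x\in G_{2^n}$, statement (1) follows from \eqref{tele}. Statement (2) follows from \eqref{Psum} with $\theta=T^{-10/\alpha}$, because the resulting bound is less than $1$. It remains to estimate the sets $G_{2T}\setminus G_T$.

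\emph{Points of $G_{2T}$ at which {\rm(i)} fails for a given $\theta$.} Choose a dyadic $Y_1\asymp Y^{1+\alpha/4}$, and put $R=\min(\theta^{-1/\kappa},Y_1)$. Then $R\ge2T'$ and $4R/\theta\le Y^{1+\alpha}$. Apply Lemma \ref{pairs} with $2T'$ in place of $T$. Its hypotheses follow from \eqref{G1} if $4R\ge Y$, and from \eqref{tele} otherwise. So these points have density $\ll\theta^{\alpha/2}$ in squares of side $R/\theta$.

\emph{Points of $G_{2T}$ at which {\rm(i)} holds and {\rm(ii)} fails.} By \eqref{Psum}, $P(x,2T',\theta_0)\ll\eps^{13}T^2$. Hence $N(x,2T',J)\le\eps^6T$ for every $J$ of length $\theta_0$. With $L=T/\theta_0$ we have $8L\le Y^{1+\alpha}$, so $N(x,8L)\ll L$ by \eqref{tele}. By Lemma \ref{average}, these points have density $\ll\eps$ in squares of side $L$.

Let $F_j$ be the union of the sets of the first kind with $\theta=2^{-j}$ and of the second kind with $\eps(T)=2^{-j}$. In both cases $T\le2^{j/\kappa}$, so there are $O(j)$ such sets. Put $H'=H+2/\kappa$. Then $F_j$ has density $\ll j2^{-\alpha j/2}$ in squares of side $\min(2^{H'j},Y^{1+\alpha})$. A point of $G\setminus G_{2^n}$ belongs to some $F_j$ with $j\ge\kappa n$. We may therefore take $E_{H'j}=F_j$, and $E_u=\emptyset$ for all other $u$.
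\end{proof}

\subsection{Regular boxes}
We return to the admissible sequence.

\begin{pro}\label{regular}
There are $\beta,\delta,C_2>0$ and $n_0\in\N$ such that, for all large $t$, there are sets $Z_{t,u}$, $n_0\le u\le t$, with the following properties. Each $Z_{t,u}$ is a union of $t$-boxes and has density at most $2^{-\delta u}$ in every $(t-u)$-box. If $n_0\le n\le\beta t$, then at every point $x$ of a $t$-box not contained in $\bigcup_{u\ge n}Z_{t,u}$, and for every $T\in[2^n,2^{\beta t}]$:
\begin{itemize}
\item[(R1)] at most $C_2T$ indices $k\le2^t$ satisfy $\rho_t(x,k)\le T$;
\item[(R2)] for any two such indices $k\ne k'$, the lines $\R b_k$ and $\R b_{k'}$ make an angle at least $T^{-C_2}$;
\item[(R3)] some $k\in\mathcal B_t$ satisfies $\rho_t(x,k)\le2^{n+1}$.
\end{itemize}
\end{pro}

We call such a $t$-box \emph{$n$-regular}. We also assume, as we may, that $\sum_{u\ge n_0}2^{-\delta u}\le1/4$.

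\begin{proof}
Put $K=2^t$, $Y=2^{\lfloor t/2\rfloor}$ and $\alpha=\eta/4$, and work in $t$-coordinates. For each $i\le d$ consider two families of functions
\[
\ell=K(a_k\cdot x-\gamma_k-p)/b_{k,i},\qquad p\in\Z,\quad|b_{k,i}|\ge|b_k|/2 .
\]
In the first family $k\le K$, and in the second $k\in\mathcal B_t$. Let $e$ be the $i$-th basis vector.

We choose $w$ by Kaufman's averaging argument \cite{K}. Take $w$ uniformly in $[-1,1]^d$ and put $v_k=b_k\cdot w/b_{k,i}$. If $\R b_k$ and $\R b_{k'}$ make an angle $\phi$, then the mean of $(|v_k-v_{k'}|+1/K)^{-\eta/2}$ is $\ll(\phi+1/K)^{-\eta/2}$. By non-concentration, the sum of these means over all pairs is $O(K^2)$. So for some $w$,
\begin{equation}\label{slopes}
\#\{(k,k'):|v_k-v_{k'}|\le\theta\}\ll K^2\theta^{2\alpha}\qquad(\theta\ge1/K).
\end{equation}
In particular, an interval of length $\theta\ge1/K$ contains $v_k$ for $O(K\theta^\alpha)$ indices $k$. Replacing $w$ by $(w+2de)/(4d+1)$ puts all slopes in $[0,1)$.

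Let $x$ be uniform in a $0$-box. For $T\le Y^{1+\alpha}$, the count $N(x,T,I)$ is a sum of pairwise independent indicators with means $2T|b_{k,i}|/K$. Thus $D(x,T,I)$ has variance $O(1/T)$, and its mean $\lambda(I)$ does not depend on $T$. Moreover $\lambda(I)\ll|I|^\alpha$ for $|I|\ge1/K$. By \eqref{slopes}, the mean of $P(x,T,\theta_1)$ is $\ll T^2\theta_1^{2\alpha}$.

Let $G$ be the set where, for all $2d$ families, \eqref{G2} holds and $|D(x,T,I)-\lambda(I)|\le Y^{-1/4}$ for the $T$ and $I$ in \eqref{G1}. Then \eqref{G1} holds on $G$. By the inequalities of Chebyshev and Markov, the complement of $G$ has density $\ll t(Y^{\alpha-1/2}+\theta_1^{\alpha})$ in each $0$-box. This is exponentially small in $t$.

Let $E_u$ be the union, over the $2d$ families, of the sets from Proposition \ref{descent}. Let $Z_{t,u}$ consist of the $t$-boxes in which $E_u$ has density at least $2^{-\delta_0u/2}$. Add to $Z_{t,t}$ the boxes obtained in this way for $u>t$, and the boxes in which $G$ has density at most $1/2$. A $(t-u)$-box has all sides at least $2^u$, and $2^t\ge Y^{1+\alpha}$. So Markov's inequality gives the stated density bound, if $\delta$ is small and $n_0$ is large.

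If $\sum_{u\ge n_0}2^{-\delta_0u/2}<1/2$, then an $n$-regular box contains a point $x^*\in G\setminus\bigcup_{u\ge n}E_u$. On this box $\rho_t(\cdot,k)$ varies by at most $d$. Take $\beta=\alpha^2/50$. Then (R1) follows from Proposition \ref{descent}(1) at $x^*$. Two indices whose lines make a small angle $\phi$ belong to a common family, in which their slopes differ by $O(\phi)$. So (R2) follows from Proposition \ref{descent}(2). Finally, one of the families with $k\in\mathcal B_t$ has $\lambda([0,1))\gg1$. For this family $D(x^*,2^n)>0$ when $n_0$ and $t$ are large, and this gives (R3).
\end{proof}

\section{Proof of Theorem \ref{main}: $\sigma=1$}
We construct Cantor subsets of $\Ex(\psi)\cap\Omega$ whose dimensions approach $d$. Most steps of the construction avoid all the slabs $\|a_k\cdot x-\gamma_k\|\le\psi(k)$. At sparse levels, a special step goes just inside one of them.

\subsection{Cantor subset construction}
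\subsubsection{Parameters}
Put $A_1=\lceil12/\delta\rceil$ and $\Lambda=2^{1/(8A_1)}$, so that $\Lambda\le2^{\delta/2}$. Let $A_2\ge16$ be a large constant and $\omega\le1/8$ a small one; both are fixed in the proof of Lemma \ref{touch}. Put $A=100A_1A_2/\beta$, and define
\[
c_t=2^t\psi(2^t),\qquad m_t=\min_{j\ge0}\Big(\log_2\frac1{c_j}+\frac{|t-j|}A\Big),\qquad n_t=\lceil A_1m_t\rceil .
\]
Then $m_t\to\infty$ and $|m_t-m_j|\le|t-j|/A$. In particular $n_0\le n_t\le\beta t/2$ for large $t$. Since $\psi$ is non-increasing,
\begin{equation}\label{psi}
c_t\le2^t\psi(k)\le4\cdot2^{-m_t}\qquad(k\in\mathcal B_t).
\end{equation}

Since $\sigma=1$ and $h$ grows at most polynomially, there are arbitrarily large $t'$ with $c_{t'}\ge2^{-o(t')}$. Let $t$ attain the minimum in the definition of $m_{t'}$. Then $t=t'+o(t')$, and
\begin{equation}\label{contact}
c_t=2^{-m_t},\qquad m_t=o(t).
\end{equation}
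We fix an infinite sequence of such $t$ and call them \emph{contact levels}.

\subsubsection{Forbidden sets}
Let $O_t$ be the union of the $(t+n_t)$-boxes which lie in an $n_t$-regular $t$-box and meet $\{\|a_k\cdot x-\gamma_k\|\le\psi(k)\}$ for some $k\in\mathcal B_t$. By \eqref{psi}, $\rho_t(\cdot,k)\ll2^{-m_t}$ on such a box.

Divide a $(t-n_t)$-box into cubes of side $2^{n_t}$ in $t$-coordinates. By (R1), a cube containing an $n_t$-regular box meets $O(2^{n_t})$ of these slabs of width $O(2^{-m_t})$. Hence $O_t$ has density $O(2^{-m_t})$ in every $(t-n_t)$-box.

Fix a large $t_0$. The \emph{forbidden sets} are the $Z_{t,u}$ with $u\ge n_t$, and the $O_t$, for $t\ge t_0$. Each forbidden set $Z$ is a union of boxes of level $s_+(Z)$, and has density at most $p(Z)$ in every box of level $s_-(Z)$, where
\[
(s_-,s_+,p)=\begin{cases}(t-u,\ t,\ 2^{-\delta u})&\text{for }Z_{t,u},\\ (t-n_t,\ t+n_t,\ O(2^{-m_t}))&\text{for }O_t.\end{cases}
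\]
Consider the sum of $p(Z)\Lambda^{s_+(Z)-s}$ over the forbidden sets with $s_-(Z)=s$. Write $\pi_s$ for the part coming from the $Z_{t,u}$, and $\pi'_s$ for the part coming from the $O_t$. Then
\begin{equation}\label{pi}
\pi_s\ll2^{-3m_s},\qquad\pi'_s\ll2^{-m_s/2}.
\end{equation}
Indeed, $Z_{s+u,u}$ contributes at most $2^{-\delta u/2}$, and if it is forbidden then $u\ge A_1m_s/2$. The equation $t-n_t=s$ has $O(1)$ solutions, and each contributes $\ll2^{-3m_t/4}\ll2^{-m_s/2}$. The same bounds show that $\sup_s(\pi_s+\pi'_s)\to0$ as $t_0\to\infty$.

In the spirit of the generalised Cantor sets of \cite{BV}, we record the pending removals in an $s$-box $\Delta$ by
\[
\Phi(\Delta)=\sum_{s_-(Z)\le s<s_+(Z)}\Lambda^{s_+(Z)-s}\,\frac{\mu(Z\cap\Delta)}{\mu(\Delta)} .
\]
Call $\Delta$ \emph{good} if $\Phi(\Delta)\le\omega$. A box \emph{avoids} $Z$ if it meets $Z$ in a null set. A box of level at least $s_+(Z)$ either avoids $Z$ or lies in it.

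Fix a box $\Delta_0\subset\Omega$, of level $s_0$. Since
\[
\Phi(\Delta_0)\le\mu(\Delta_0)^{-1}\sum_{s\le s_0}(\pi_s+\pi'_s),
\]
this box is good when $t_0$ is large.

\subsubsection{The ordinary step}
Fix an integer $q$ with $\Lambda^{-q}\le1/8$. Take $t_0$ so large that $q\sup_s(\pi_s+\pi'_s)\le\omega/8$.

\begin{lem}\label{ordinary}
In a good $s$-box, at least half of the $(s+q)$-boxes are good and avoid every forbidden set with $s<s_+(Z)\le s+q$.
\end{lem}

\begin{proof}
The sets to be avoided have total density at most $\omega+\omega/8\le1/4$. The mean of $\Phi$ over the $(s+q)$-boxes is at most $\Lambda^{-q}\omega+\omega/8\le\omega/4$. So at most a quarter of them are not good.
\end{proof}

\subsubsection{The contact step}
For a contact level $t$ put $m=m_t$, $n=\lceil2A_1m\rceil$ and $\eps_t=2^{-m/4}$. For $k\in\mathcal B_t$ let
\[
S_k=\{x:(1-2\eps_t)\psi(k)\le\|a_k\cdot x-\gamma_k\|\le(1-\eps_t)\psi(k)\}.
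\]
We call the components of $S_k$ \emph{strips}. By \eqref{psi} and \eqref{contact}, their width in $t$-coordinates is $\asymp\chi:=2^{-5m/4}$.

\begin{lem}\label{touch}
Let $t$ be a sufficiently large contact level, let $U\in[A_2n,A_2n+q]$ be an integer, and let $\Delta$ be a good $(t-U)$-box. Then there are $k\in\mathcal B_t$ and a good $(t+U)$-box $\Delta'\subset\Delta\cap S_k$ such that:
\begin{enumerate}
\item $\Delta'$ avoids every forbidden set with $t-U<s_+(Z)\le t+U$, except possibly the $O_j$ with $|j-t|\le2n$;
\item $\|a_{k'}\cdot x-\gamma_{k'}\|>\psi(k')$ for all $x\in\Delta'$ and all $k'\ne k$ in $\bigcup_{|j-t|\le2n}\mathcal B_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The choice of $A$ gives $|m_s-m|\le m/10$ and $n_s\le n$ for $|s-t|\le2U$. The radii used below are at most $2^{O(n)}=2^{o(t)}$, so they do not exceed the range of Proposition \ref{regular}. Lengths are measured in $t$-coordinates.

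\emph{Step 1: a supply of strips.} The sets $Z_{t,u}$ with $n_0\le u\le U$ have total density at most $1/4$ in $\Delta$. Those with $u>U$ have total density at most $\Phi(\Delta)\le\omega$. So at least half of the $t$-boxes of $\Delta$ are $n_0$-regular.

Let $S$ be the union of the $(t+n)$-boxes of $\Delta$ which lie in a strip and are within distance $2^{n_0+2}$ of an $n_0$-regular $t$-box. Note that $2^{-n}=o(\chi)$. By (R1), $S$ has density $O(\chi)$ in every $t$-box. By (R3), a strip passes near each $n_0$-regular box. Hence
\begin{equation}\label{S}
\mu(S)\asymp\chi\,\mu(\Delta).
\end{equation}

\emph{Step 2: the forbidden sets.} We sort the forbidden sets with $s_+>t-U$ and $s_-\le t+U$ into classes.

(a) \emph{Sets with $s_+\le t$.} These are unions of $t$-boxes. By \eqref{pi} their total density in $\Delta$ is at most $\omega+o(1)$. By Step 1 their total density in $S$ is $O(\omega)+o(1)$. We fix $\omega$ so that this is at most $1/4$.

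(b) \emph{Sets with $s_+>t$ which have $s_-\le t-U$, or which are of the form $Z_{j,u}$ and have $s_-<t+n$.} Give $Z$ the weight $\Lambda^{\max(0,s_+(Z)-t-U)}$. The weighted sum of their densities in $\Delta$ is at most
\[
\Lambda^{-U}\Phi(\Delta)+\sum_{|s-t|\le U}\pi_s\ll2^{-2m}.
\]
By \eqref{S}, the weighted sum of their densities in $S$ is $o(1)$.

(c) \emph{Sets with $s_-\ge t+n$.} Since $S$ is a union of $(t+n)$-boxes, such a set has density at most $p(Z)$ in $S$. With the same weights, the sum is $O(U2^{-m/3})=o(1)$ by \eqref{pi}.

Every remaining set is an $O_j$ with $j+n_j>t$ and $j-n_j<t+n$. This forces $|j-t|\le2n$ and $s_+(O_j)\le t+U$.

By Markov's inequality, at least half of the $(t+U)$-boxes of $S$ are good and satisfy (1). Let $S'$ be their union. For $|j-t|\le2n$, each point of $S'$ lies in an $n_j$-regular $j$-box.

\emph{Step 3: the neighbouring slabs.} Fix $j$ with $|j-t|\le2n$. Let $X_j$ be the set of $x\in S'$ for which there are $k\in\mathcal B_t$ and $k'\in\mathcal B_j\setminus\{k\}$ with
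\[
x\in S_k\quad\text{and}\quad\rho_j(x,k')\le2^{-m/2}.
\]
At such a point, $\rho_{t+2n}(x,k)$ and $\rho_{t+2n}(x,k')$ are at most $2^{4C_1n}$. By (R2) at level $t+2n$, the two hyperplanes make an angle at least $2^{-O(n)}$. The same bound then holds in $t$-coordinates.

Divide $\Delta$ into cubes $Q$ of side $L=2^{C_3n}$, where $C_3$ is a large integer constant and $A_2\ge C_3$. Suppose that a strip meets $Q\cap X_j$ at a point $x_0$. Let $\Sigma$ be the intersection of this strip with the concentric cube $3Q$. Then $\Sigma$ is convex, and it contains a $(d-1)$-dimensional disc of radius $L$ parallel to the strip.

Consider the functions
\[
\ell'=2^j(a_{k'}\cdot x-\gamma_{k'}-p)/|b_{k'}(j)|,\qquad p\in\Z,
\]
which, together with this strip, put some point of $Q$ into $X_j$. If $C_3$ is large enough, the bound on the angle shows that each has oscillation between $2^n$ and $2^{O(n)}$ on $\Sigma$.

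If this oscillation lies in $[V,2V]$, then $|\ell'(x_0)|\le3V$. By (R1) at level $j$ there are $O(V)$ such functions. By \eqref{convex}, each set $\{|\ell'|\le2^{-m/2}\}$ has density $O(2^{-m/2}/V)$ in $\Sigma$. Summing over dyadic $V$, we see that these sets have total density $O(n2^{-m/2})$ in $\Sigma$.

By (R1) at level $t$, only $O(L)$ strips meet $Q$. For each of them $\mu(\Sigma)\ll\chi L^{-1}\mu(Q)$. Summing over strips, cubes and $j$, and using \eqref{S}, we get
\[
\mu\Big(\bigcup_jX_j\Big)\ll n^22^{-m/2}\chi\,\mu(\Delta)=o(\mu(S)).
\]
So some $(t+U)$-box $\Delta'\subset S'$ contains a point outside every $X_j$. Choose $k$ with $\Delta'\subset S_k$. For $k'\in\mathcal B_j\setminus\{k\}$, we have $\rho_j(\cdot,k')\ge2^{-m/2}-d2^{2n-U}$ throughout $\Delta'$. Since $m_j\ge0.9m$, this and \eqref{psi} give (2).
\end{proof}

\subsubsection{The Cantor set}
Choose a rapidly increasing sequence of large contact levels. Start from $\Delta_0$ and apply Lemma \ref{ordinary} repeatedly, keeping all the boxes it provides. When the level first reaches a value $t-U$ as in Lemma \ref{touch}, where $t$ is the next chosen contact level, replace each box by the single box which that lemma provides. Then resume the ordinary steps. Let $\mathcal K$ be the resulting compact set.

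\begin{pro}
We have $\mathcal K\subset\Ex(\psi)\cap\Omega$.
\end{pro}

\begin{proof}
Let $x\in\mathcal K$, and consider a nested sequence of kept boxes containing $x$. These boxes eventually avoid each forbidden $Z_{j,u}$. So for large $j$ they eventually lie in an $n_j$-regular $j$-box. If they also avoid $O_j$, then $\|a_k\cdot x-\gamma_k\|>\psi(k)$ for all $k\in\mathcal B_j$. The other large $j$ are covered by Lemma \ref{touch}(2).

Hence $\|a_k\cdot x-\gamma_k\|>\psi(k)$ for all large $k$, with exactly one exception for each chosen contact level $t$. For that index, $x\in S_k$. Since $\eps_t\to0$, we conclude that $x\in\Ex(\psi)$.
\end{proof}

\subsection{A measure on $\mathcal K$}
Give $\Delta_0$ mass one, and share the mass of each kept box equally among its kept sub-boxes. Let $\nu$ be the limit measure on $\mathcal K$. An ordinary step multiplies the ratio of mass to volume by at most $2$. A contact step multiplies it by $2^{O(U)}=2^{o(t)}$. Since the contact levels increase rapidly, a kept $s$-box $\Delta$ has mass at most $2^{s/q+o(s)}\mu(\Delta)$.

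Given a small $r>0$, let $s$ be the first level of the construction with $2^{-s}\le r$. Then $s=(1+o(1))\log_2(1/r)$. The $s$-boxes which meet $B(x,r)$ lie in $B(x,2r)$, and so
\[
\nu(B(x,r))\le r^{d-1/q-o(1)}.
\]
Thus $\hdim\mathcal K\ge d-1/q$. Letting $q\to\infty$ proves Theorem \ref{main} for $\sigma=1$.

\section{Proof of Theorem \ref{main}: $\sigma<1$}
Now $\psi(k)\ll k^{-1-c}$ for some $c>0$, so $\sum\psi(k)<\infty$. This also shows that the divergence of the series forces $\sigma=1$.

The part of $\{\|a_k\cdot x-\gamma_k\|<\psi(k)\}$ in a unit cube is covered by $O(|a_k|^d\psi(k)^{1-d})$ cubes of side $\psi(k)/|a_k|$. The series $\sum|a_k|^{1-\tau}\psi(k)^\tau$ converges for $\tau>\sigma$. Hence $\hdim W(\psi)\le d-1+\sigma$.

For the lower bound, let $\tau=0$ if $\sigma=0$, and let $0<\tau<\sigma$ otherwise. Fix $0<s<d-1+\tau$.

\subsection{The Cantor set}
Let
\[
F=\{x:\|a_k\cdot x-\gamma_k\|\ge(1-2/t)\psi(k)\text{ for all }t\ge t_0,\ k\in\mathcal B_t\}.
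\]
This set is closed. If $t_0$ is large, it has positive measure in a given dyadic cube $Q_0\subset\Omega$. We describe the children of a dyadic cube $Q\subset Q_0$ with $\mu(Q\cap F)>0$.

For large $t$ put $K=2^t$ and $\varrho=1/(Kh(K))$. Choose a dyadic $r\asymp\psi(K)/(t\,h(K))$ such that, for $k\in\mathcal B_t$, the form $a_k\cdot x$ varies by less than $\psi(K)/t$ on cubes of side $r$. By the definition of $\sigma$, there are arbitrarily large $t$ with $r\le\varrho\le r^\tau$. Take such a $t$. For $k\in\mathcal B_t$ let
\[
S_k=\Big\{x:0\le\Big(1-\frac1t\Big)\psi(k)-\|a_k\cdot x-\gamma_k\|\le\frac{\psi(K)}t\Big\},\qquad f=\sum_{k\in\mathcal B_t}\mathbf 1_{S_k}.
\]
The strips of $S_k$ have width $\asymp r$, and the mean of $f$ is $M\asymp r/\varrho$.

We claim that $\int_{Q\cap F}f\ge\frac12M\mu(Q\cap F)$ for large $t$. The conditions defining $F$ with index at most $k_1$ cut out a finite union of polyhedra in $Q$, which contains $Q\cap F$. The sets $S_k$ equidistribute in this union as $|a_k|\to\infty$. The condition with index $k$ holds throughout $S_k$. By pairwise independence, the other conditions reduce the integral by at most $2M\sum_{k'>k_1}\psi(k')$. Taking $k_1$ large, and then $t$ large, proves the claim.

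Let $N_R(x)$ count the hyperplanes $a_k\cdot x-\gamma_k\in\Z$, $k\in\mathcal B_t$, within distance $3R$ of $x$. For $\varrho\le R\le1$, pairwise independence shows that $fN_R$ has mean $O(MR/\varrho)$. Remove from $Q\cap F$ the points where $N_R>t^2R/\varrho$ for one of the $O(t)$ dyadic $R\in[\varrho,1]$. This reduces the integral of $f$ by $O(M/t)$, and $f\ll t^2$ on what remains.

Next remove the dyadic cubes of side $r$ in which $F$ has density less than $t^{-3}$. The cubes in $Q$ which meet a strip have total volume $O(M)$, so again the loss is $O(M/t)$.

Let $\nu_Q$ be the normalised restriction of $f\,d\mu$ to the remaining set. The \emph{children} of $Q$ are the closed dyadic cubes of side $r$ with positive $\nu_Q$-measure. Each child $Q'$ lies in $\{\|a_k\cdot x-\gamma_k\|<\psi(k)\}$ for some $k\in\mathcal B_t$, and $\mu(Q'\cap F)\ge r^dt^{-3}=r^{d+o(1)}$.

Iterate this from $Q_0$, using one sufficiently large $t$ for each generation. The limit set lies in $F\cap W(\psi)\subset\Ex(\psi)$.

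\subsection{The measure $\nu$}
Share the mass of each $Q$ among its children according to $\nu_Q$, and let $\nu$ be the limit measure. For $r\le R\le1/2$ we have
\begin{equation}\label{frost}
\nu_Q(B(x,R))\ll\frac{R^{d-1}\max(R,\varrho)\log^2(1/R)}{\mu(Q\cap F)} .
\end{equation}
Indeed, each strip meets the ball in volume $O(rR^{d-1})$. If $R\ge1/h(K)$, then $O(R/\varrho)$ strips meet the ball. Otherwise $t\ll\log(1/R)$, and a ball of positive $\nu_Q$-measure meets $O(t^2\max(R,\varrho)/\varrho)$ strips.

For $r\le R\le\varrho$, the bound \eqref{frost} is $O_Q(R^{d-1+\tau}\log^2(1/R))$. This is at most $R^s$ when $t$ is large. In particular, every cube $Q\ne Q_0$ of the construction has mass at most $r_Q^s$, where $r_Q$ is its side.

For $\varrho\le R\le r_Q$, \eqref{frost} shows that $Q$ contributes at most $r_Q^{s-d}R^{d-o(1)}\le R^{s-o(1)}$ to $\nu(B(x,R))$. A ball of radius $R\le r_Q$ meets $O(1)$ cubes of the generation of $Q$. Therefore $\nu(B(x,R))\le R^{s-o(1)}$ as $R\to0$, and the limit set has dimension at least $s$. Letting $s\to d-1+\sigma$ completes the proof of Theorem \ref{main}.

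\section{Applications}
In the following statements the targets are arbitrary real numbers. The function $\Psi$ is positive and non-increasing, with lower order
\[
\lambda=\liminf_{X\to\infty}\frac{-\log\Psi(X)}{\log X}.
\]
An inequality with right-hand side $\Psi$ \emph{holds exactly} if it has infinitely many solutions, but for each $\eps>0$ has only finitely many when $\Psi$ is replaced by $(1-\eps)\Psi$.

\subsection{Fractional parts of polynomials}
\begin{thm}
Let $d\ge2$, let $0\le r_1<\dots<r_d$ be integers, and let $\Psi(n)=o(1/n)$. The set of $x\in\R^d$ for which
\[
\|x_1n^{r_1}+\dots+x_dn^{r_d}-\gamma_n\|<\Psi(n),\qquad n\in\N,
\]
holds exactly has Hausdorff dimension $d-1+(1+r_d)/(\lambda+r_d)$.
\end{thm}

\begin{proof}
Take $a_n=(n^{r_i})_i$ and $h_i(n)=n^{r_i}$. For $n\le K$, the largest coordinate of $a_n^{(K)}$ is the first. Fixing the direction of this vector up to an angle $\theta$ confines $(n/K)^{r_2-r_1}$ to an interval of length $O(\theta)$. This leaves $O(1+K\theta^{1/(r_2-r_1)})$ values of $n$. So the sequence is admissible, and Theorem \ref{main} applies.
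\end{proof}

\subsection{Diophantine approximation with restrictions}
\begin{thm}
Let $d\ge2$ and $r\ge1$ be integers. Suppose that either
\begin{enumerate}
\item $\mathcal A$ is the set of primitive vectors in $\N^d$, and $\Psi(X)=o(X^{-d})$; or
\item $\mathcal A$ is the set of $d$-tuples of primes, not all equal, and $\Psi(X)=o(X^{-d}\log^dX)$.
\end{enumerate}
Then the set of $x\in\R^d$ for which
\[
\|x_1m_1^r+\dots+x_dm_d^r-\gamma_m\|<\Psi(|m|),\qquad m\in\mathcal A,
\]
holds exactly has Hausdorff dimension $d-1+(d+r)/(\lambda+r)$.
\end{thm}

\begin{proof}
List $\mathcal A$ as $m(1),m(2),\dots$ in order of non-decreasing norm. Put $a_k=(m_i(k)^r)_i$, $h_i(k)=|a_k|/|a_1|$ and $\psi(k)=\Psi(|m(k)|)$. The $a_k$ are distinct, positive and primitive, so they are pairwise non-parallel.

With $X=|m(K)|$, we have $K\asymp X^d$ in case (1) and $K\asymp(X/\log X)^d$ in case (2). This gives the growth conditions, and also $k\psi(k)\to0$.

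Fix the direction of $a_k$, $k\le K$, up to an angle $\theta$. Once the largest coordinate of $m(k)$ is chosen, each other coordinate lies in an interval of length $O(\theta^{1/r}X)$. This leaves $O(K(\theta^{1/r}+X^{-1/2}))$ indices; in case (2) we use the Brun--Titchmarsh inequality. So the sequence is admissible, and Theorem \ref{main} applies.
\end{proof}

\end{document}
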